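\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gt}{\operatorname{gt}}
\newcommand{\str}{\operatorname{str}}

\title[Obstructions to bounded geometric thickness]{Obstructions to bounded geometric thickness in degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $\Delta\geq5$, almost every $\Delta$-regular graph on $n$ vertices has geometric thickness at least $c\sqrt{\Delta}\,n^{1/2-2/\Delta}/\log n$.
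This settles the cases $5\leq\Delta\leq8$ left open by Bar\'at, Matou\v{s}ek and Wood, and improves their exponent for every $\Delta\geq 9$.
It follows that geometric thickness is bounded on graphs of maximum degree $\Delta$ exactly when $\Delta\leq4$.
We also show that, for each fixed $k\geq2$, there are $n^{2n+o(n)}$ labeled graphs on $n$ vertices of geometric thickness at most $k$.

The proof maps each layer of a drawing, with small fibers and bounded average stretch, into a graph of maximum degree four built from a random sample of its edges.
A count of the graphs admitting such maps, similar to one in Tucker-Drob's work on coarse embeddings of groups, is then compared with the superexponential supply of regular graphs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Bar\'at, Matou\v{s}ek and Wood left open whether graphs of maximum degree five, six, seven or eight have bounded geometric thickness \cite{BMW}.
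Here the \emph{geometric thickness} $\gt(X)$ of a finite graph $X$ is the least $k$ such that $X$ has a straight-line drawing in the plane whose edges can be split into $k$ layers, with no crossing inside a layer \cite{Kainen,DEH}.
Eppstein had asked whether any bound on the degree gives a bound on $\gt$ \cite{Eppstein}.
Duncan, Eppstein and Kobourov proved that two layers suffice in maximum degree four \cite{DEK}.
In the other direction, it is shown in \cite{BMW} that for $\Delta\geq9$ and $\varepsilon>0$ there are $\Delta$-regular graphs on $n$ vertices with geometric thickness at least $c\sqrt{\Delta}\,n^{1/2-4/\Delta-\varepsilon}$.
To our knowledge, the four intermediate degrees have remained undecided.

We show that geometric thickness is unbounded in all four cases.
Write $[n]=\{1,\dots,n\}$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property.
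Fix $\Delta\geq5$, and let $n\to\infty$ with $\Delta n$ even.
Then the proportion of $\Delta$-regular graphs $X$ on $[n]$ which satisfy
\[
        \gt(X)\geq c\sqrt{\Delta}\;\frac{n^{1/2-2/\Delta}}{\log n}
\]
tends to $1$.
\end{theorem}

Together with \cite{DEK}, this locates the threshold exactly.
It also gives a polynomial form of Eppstein's theorem \cite{Eppstein} that unions of three planar graphs can have arbitrarily large geometric thickness.

\begin{corollary}\label{cor:threshold}
Graphs of maximum degree at most $\Delta$ have bounded geometric thickness if and only if $\Delta\leq4$.
Moreover, for all large $n$ there is a union of three planar graphs on $[n]$ with geometric thickness at least $c\,n^{1/6}/\log n$.
\end{corollary}

Theorem~\ref{thm:main} comes from an enumeration result which needs no degree bound.
Let $N(n,m,k)$ be the number of graphs on $[n]$ with exactly $m$ edges and geometric thickness at most $k$.

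\begin{theorem}\label{thm:count}
There is an absolute constant $C\geq1$ such that, for all integers $m\geq n\geq5$ and $k\geq1$,
\[
        N(n,m,k)\leq n^{2n}\Bigl(C\Bigl(1+\frac{kn}{m}\Bigr)\log n\Bigr)^{2m}.
\]
\end{theorem}

The leading factor $n^{2n}$ cannot be improved.
Thus, to first order, any fixed number of layers produces no more graphs than two layers do.

\begin{corollary}\label{cor:growth}
For every fixed $k\geq2$, the number of graphs on $[n]$ with geometric thickness at most $k$ is $n^{2n+o(n)}$.
\end{corollary}

Both corollaries are proved in Section~\ref{sec:consequences}.
There we also obtain examples of logarithmic girth (Proposition~\ref{prop:girth}), and show that the obstruction persists in every subgraph with $(2+\varepsilon)n$ edges (Proposition~\ref{prop:robust}).
We do not decide whether unions of two planar graphs have bounded geometric thickness, or whether the exponent in Theorem~\ref{thm:main} is optimal.

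The argument in \cite{BMW} begins by recording the orientation of every triple of vertices.
There are about $n^{4n}$ possible outcomes, against about $n^{\Delta n/2}$ regular graphs, and this is why it requires $\Delta\geq9$.
We record much less, and recover the rest with a count resembling one from coarse geometry.
Tucker-Drob \cite{TD} showed that only exponentially many connected graphs admit a \emph{regular map}, meaning a Lipschitz map with bounded fibers, into a fixed bounded-degree graph with enough symmetry.
Comparing this with the superexponential number of cubic graphs of large girth, he deduced that no Cayley graph coarsely contains all finitely generated groups.
A drawing does not come with such a target graph, but we construct one which is cheap to describe.

In outline, the proof runs as follows.
From a drawing in $k$ layers we sample a fraction of about $1/\log n$ of the edges, few enough to be listed outright.
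The sampled edges of each layer cut the plane into trapezoids, whose adjacency graph has maximum degree four (Lemma~\ref{lem:cells}).
This graph and the location of each vertex in it are determined by the signs of $O(nm)$ polynomials in the $2n$ coordinates (Lemma~\ref{lem:determined}).
By Warren's theorem there are only $n^{2n}e^{O(m)}$ possibilities for these signs.
For a suitable sample, the rest of the layer maps to the adjacency graph with fibers of size $O(\log^2n)$ and bounded average stretch (Lemma~\ref{lem:sampling}).
The count for regular maps (Lemma~\ref{lem:regular}) then bounds the remaining choices and proves Theorem~\ref{thm:count}.
Since $\Delta n/2>2n$ when $\Delta\geq5$, most $\Delta$-regular graphs are left over (Proposition~\ref{prop:obstruction}).

\medskip

\noindent{\bf Sources of the ideas.}
Lemma~\ref{lem:regular} is an analogue of \cite[Lemma~3.2]{TD}, and the language of regular maps and the use of the Linial--Simkin theorem are borrowed from that paper.
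An exponential bound for subgraphs of Cayley graphs appeared earlier in \cite{TwwII}.
Counting drawings by sign patterns is the method of \cite{BMW}.
The threshold five was previously obtained by counting for a different parameter, the slope number \cite{BMW,PP}.
The sampling estimates are standard ones of Clarkson and Shor \cite{CS} and of Haussler and Welzl \cite{HW}.
The new step is to use the sampled decomposition as the target of a regular map.

\section{Preliminaries}

All graphs are finite and simple, and logarithms are natural.
The distance between different components of a graph is $\infty$.

\subsection{Drawings and sign vectors}

A \emph{drawing} of a graph on $[n]$ assigns distinct points $p_v=(x_v,y_v)$ to the vertices, and represents each edge by a closed segment containing no vertex other than its endpoints.
We identify vertices and edges with their images.
A set of edges is \emph{noncrossing} if any two of them meet at most in a common endpoint.
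Thus $\gt(X)\leq k$ means that, in some drawing, $E(X)$ is partitioned into $k$ noncrossing sets, which we call \emph{layers} and allow to be empty.

A drawing is \emph{generic} if no three vertices are collinear and the numbers $x_v$ are distinct.
Disjoint closed segments stay disjoint under small perturbations.
In a generic drawing, edges with a common endpoint meet nowhere else.
Hence we may always assume that a drawing witnessing $\gt(X)\leq k$ is generic.

\begin{definition}\label{def:sign}
Let $R$ be a set of edges in a generic drawing.
The \emph{sign vector} of $R$ lists the signs of the nonzero numbers
\[
        x_u-x_v\quad(u<v)
        \qquad\text{and}\qquad
        \det(p_b-p_a,\,p_v-p_a)\quad(ab\in R,\ a<b,\ v\notin\{a,b\}).
\]
\end{definition}

The sign vector gives the left-to-right order of the vertices.
It also tells us whether each vertex lies above or below the line spanned by each edge of $R$.
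We count sign vectors with the following result.

\begin{theorem}[Warren \cite{Warren}]\label{thm:warren}
Let $q_1,\dots,q_s$ be real polynomials of degree at most $d$ in $\ell$ variables, where $s\geq\ell$.
As $z$ ranges over the points at which no $q_i$ vanishes, the list of signs of $q_1(z),\dots,q_s(z)$ takes at most $(4eds/\ell)^\ell$ values.
\end{theorem}

\subsection{Vertical decompositions}

Let $R$ be a noncrossing set of edges in a generic drawing on $[n]$.
Call a vertex \emph{marked} if it is an endpoint of an edge of $R$.
From each marked vertex draw two vertical \emph{walls}, one upward and one downward.
A wall stops when it reaches an edge of $R$, and is a ray if it never does.

\begin{definition}
A \emph{cell} of $R$ is a component of the complement of the edges of $R$ and the walls.
The \emph{cell graph} $\Lambda(R)$ has the cells as vertices, two cells being adjacent if they lie on opposite sides of a common wall.
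A \emph{port} of $R$ is a pair $(v,T)$, where $T$ is a cell and $v\in[n]$ is a vertex in the closure of $T$.
\end{definition}

This is the usual trapezoidal map of $R$; see \cite[Chapter~6]{dBCKO}.
Every cell has the form
\begin{equation}\label{eq:trapezoid}
        \{(x,y): \alpha<x<\beta,\ g(x)<y<h(x)\}.
\end{equation}
Here each of $\alpha,\beta$ is infinite or is the $x$-coordinate of a marked vertex.
Each of $g,h$ is infinite or is an affine function whose graph over $(\alpha,\beta)$ lies in one edge of $R$.

\begin{lemma}\label{lem:cells}
With the notation above:
\begin{enumerate}[label=(\alph*)]
\item the graph $\Lambda(R)$ has maximum degree at most $4$;
\item the boundary of a cell contains at most two vertices;
\item there are at most $n+4|R|$ ports.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the cell \eqref{eq:trapezoid}.
Each of the lines $x=\alpha$ and $x=\beta$ contains at most one vertex, and hence at most two walls.
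The relative interior of a wall meets no edge of $R$ and no other wall, so a wall borders just one cell on each side.
This gives (a).
The remainder of the boundary lies in relative interiors of edges, which contain no vertices.
This gives (b).

An unmarked vertex lies inside a cell, so it belongs to exactly one port.
If a vertex is incident with $d\geq1$ edges of $R$, these edges and its two walls divide a small disc around it into $d+2$ sectors.
It therefore belongs to at most $d+2\leq 1+2d$ ports.
Summing over the vertices proves (c).
\end{proof}

\begin{lemma}[The signs determine the target]\label{lem:determined}
The cells can be named so that the graph $\Lambda(R)$ and the set of ports depend only on $R$, as a set of pairs from $[n]$, and on its sign vector.
\end{lemma}

\begin{proof}
The vertical lines through the vertices divide the plane into $n+1$ open slabs.
The left-to-right order tells us which edges of $R$ cross each slab.
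Suppose that two edges $ab$ and $a'b'$ cross the same slab, and that their left endpoints $a$ and $a'$ satisfy $x_a\leq x_{a'}$.
If $a\neq a'$, then $a'$ lies directly above or below the segment $ab$.
Since the edges do not cross, this decides which of them is higher in the slab.
If $a=a'$, the same is decided by the position of $b'$ relative to the line through $ab$.
So the sign vector determines the vertical order of the edges in every slab.
These edges cut the slab into \emph{gaps}, which we name by the index of the slab and their rank from below.

Now consider the vertical line through a vertex $v$.
The edges of $R$ meeting it away from $v$ are those which cross both neighboring slabs, and we know which of them pass above $v$.
They cut the line into open intervals, one of which, say $I$, contains $v$.
Each other interval meets no wall, and joins the gap on its left to the gap on its right.
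These two gaps are identified by the edges bounding the interval.
If $v$ is unmarked, then $I$ joins two gaps in the same way, and $v$ lies in the cell containing them.

If $v$ is marked, then $I\setminus\{v\}$ consists of the interiors of the two walls at $v$.
The gaps whose closures contain $v$ are the gaps of the two neighboring slabs which lie between the edges bounding $I$, where a missing bound is read as $\pm\infty$.
The upper wall separates the highest such gap on the left from the highest on the right.
The lower wall separates the two lowest.

Cells correspond to classes of gaps under the equivalence relation generated by joining.
Name each cell by its leftmost gap.
The description above then gives all adjacencies and all ports.
\end{proof}

\section{Counting graphs via regular maps}

\subsection{Graphs with a prescribed map into \texorpdfstring{$\Lambda$}{Lambda}}

A map $f:V(Y)\to V(\Lambda)$ between graphs is called \emph{$(L,M)$-regular} if it is $L$-Lipschitz and its fibers have size at most $M$; see \cite{BST,TD}.
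We need the Lipschitz condition only on average, so we introduce the \emph{stretch}
\[
        \str_f(Y)\coloneqq\sum_{uv\in E(Y)}d_\Lambda(f(u),f(v)).
\]
An $(L,M)$-regular map has stretch at most $L|E(Y)|$.
In the following analogue of \cite[Lemma~3.2]{TD}, the map is given in advance and the dependence on $M$ is explicit.

\begin{lemma}[Exponential bound for maps of small stretch]\label{lem:regular}
Let $D,M,m,t$ be positive integers, and let $\Lambda$ be a graph of maximum degree at most $D$.
Let $W$ be a finite set, and let $f:W\to V(\Lambda)$ have fibers of size at most $M$.
The number of graphs $Y$ with vertex set $W$, at most $m$ edges, and $\str_f(Y)\leq t$ is at most
\[
        (D+2)^{|W|+m+t}\,M^m.
\]
\end{lemma}

\begin{proof}
Fix a linear order on $W$.
Number the neighbors of each vertex of $\Lambda$ by elements of $[D]$, and the points of each fiber of $f$ by elements of $[M]$.

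Given $Y$, we write a word in the alphabet $[D]\cup\{\bullet,\#\}$ and a list of elements of $[M]$.
Go through the vertices $u\in W$ in order.
For each edge $uv$ with $v>u$, write the successive steps of a shortest path from $f(u)$ to $f(v)$, followed by $\bullet$.
Append to the list the number of $v$ in its fiber.
When all such edges at $u$ have been treated, write $\#$.

The word has length $\str_f(Y)+|E(Y)|+|W|$.
Pad it with copies of $\#$ to length $t+m+|W|$, and pad the list with copies of $1$ to length $m$.
Reading the word recovers $u$ and $f(v)$ for each edge, and the list then recovers $v$.
So the word and the list determine $Y$.
\end{proof}

\subsection{Superexponentially many regular graphs}

We compare our upper bounds with two published lower bounds.

\begin{theorem}[Bender--Canfield \cite{BC}]\label{thm:BC}
Fix $\Delta\geq3$.
As $n\to\infty$ with $\Delta n$ even, the number of $\Delta$-regular graphs on $[n]$ is asymptotic to
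\[
        \sqrt2\,e^{(1-\Delta^2)/4}\left(\frac{\Delta^\Delta n^\Delta}{e^\Delta(\Delta!)^2}\right)^{n/2}.
\]
\end{theorem}

Since $\Delta!\leq\Delta^\Delta$ and $e<3$, for large $n$ this number is at least
\begin{equation}\label{eq:supply}
        \Bigl(\frac{n}{3\Delta}\Bigr)^{\Delta n/2}.
\end{equation}

\begin{theorem}[Linial--Simkin {\cite[Theorem~1.2]{LS}}]\label{thm:LS}
Given $\Delta\geq3$ and $0<\gamma<1$, there is $a>0$ such that, for all large even $n$, at least $(an)^{\Delta n/2}$ of the $\Delta$-regular graphs on $[n]$ have girth at least $\gamma\log_{\Delta-1}n$.
\end{theorem}

\section{A sampling lemma after Clarkson--Shor and Haussler--Welzl}

We next choose the edges from which the target graphs will be built.
Part (b) below will control the stretch, and part (c) the fibers.
These are instances of the estimates in \cite{CS} and \cite{HW}, respectively.
We give the short proofs, since we need them for all layers at once.

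\begin{lemma}[Sampling lemma]\label{lem:sampling}
Let $n\geq5$ and $M\coloneqq\lceil16\log^2n\rceil$.
Consider a generic drawing of a graph on $[n]$ with $m\geq1$ edges, partitioned into layers $E_1,\dots,E_k$.
There are subsets $R_i\subseteq E_i$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\sum_i|R_i|\leq4m/\log n$;
\item there are at most $16m$ triples $(i,\xi,w)$ in which $\xi\in E_i\setminus R_i$ and $w$ is a wall of $R_i$ meeting the relative interior of $\xi$;
\item for each $i$, every cell of $R_i$ contains at most $M$ vertices incident with an edge of $E_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Select each edge independently with probability $\rho\coloneqq1/\log n$, and let $R_i$ be the set of selected edges in $E_i$.
By Markov's inequality, (a) fails with probability at most $1/4$.

For (b), fix $i$ and a vertex $v$ incident with $d$ edges of $E_i$.
The probability that $v$ is marked for $R_i$ is at most $d\rho$.
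Let $\xi_1,\xi_2,\dots$ be the edges of $E_i$ which meet the vertical line through $v$ strictly above $v$, listed from below.
The edge $\xi_j$ is unselected and meets an upward wall at $v$ exactly when $v$ is marked and none of $\xi_1,\dots,\xi_j$ is selected.
These two events are independent, because no $\xi_j$ is incident with $v$.
So the expected number of triples contributed by this wall is at most
\[
        d\rho\sum_{j\geq1}(1-\rho)^j\leq d.
\]
The downward wall satisfies the same bound.
Summing over $v$ and $i$, the expected number of triples is at most $4m$.
Hence (b) fails with probability at most $1/4$.

For (c), we may ignore empty layers.
By \eqref{eq:trapezoid}, a cell of $R_i$ is specified by at most two edges of $E_i$ and at most two vertices.
It therefore belongs to a list of at most $(|E_i|+1)^2(n+1)^2$ regions which does not depend on the sample.
Over all nonempty layers, these lists have total size at most
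\[
        (2m)^2(n+1)^2\leq4n^6.
\]
Suppose that a region in the $i$-th list contains more than $M$ vertices incident with $E_i$.
Then it meets more than $M/2$ edges of $E_i$, and it can be a cell of $R_i$ only if none of these is selected.
This has probability at most $e^{-\rho M/2}\leq n^{-8}$.
Thus (c) fails with probability at most $4/n^2$.

As $1/4+1/4+4/n^2<1$, some sample satisfies all three conditions.
\end{proof}

\section{The encoding of a layered drawing}

\subsection{Proof of Theorem~\ref{thm:count}}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We may assume that $m\leq\binom n2$.
At most $m$ layers are nonempty and the asserted bound increases with $k$, so we may also assume that $k\leq m$.

For each graph $X$ counted by $N(n,m,k)$, fix a generic drawing with layers $E_1,\dots,E_k$, and fix subsets $R_i\subseteq E_i$ as in Lemma~\ref{lem:sampling}.
Put $R\coloneqq\bigcup_iR_i$.
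We describe $X$ by four items, and bound the number of choices for each item given the preceding ones.

\smallskip
\noindent\emph{Item 1: the sets $R_1,\dots,R_k$.}
These form a set of at most $r\coloneqq\lfloor4m/\log n\rfloor$ pairs, each consisting of an edge and a layer index.
There are at most $k\binom n2<n^4$ possible pairs.
Writing the set as a list of length $r$, padded with blanks, shows that the number of choices is at most
\begin{equation}\label{eq:item1}
        n^{4r}\leq e^{16m}.
\end{equation}

\smallskip
\noindent\emph{Item 2: the sign vector of $R$.}
Once $R$ is known, Definition~\ref{def:sign} involves a fixed family of polynomials of degree at most $2$ in the $2n$ coordinates of the vertices.
There are at most $\binom n2+n|R|\leq2nm$ of them, and by repeating one we may assume that there are exactly $2nm$.
By Theorem~\ref{thm:warren}, the number of choices is at most
\begin{equation}\label{eq:item2}
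        (8em)^{2n}=n^{2n}(8e)^{2n}(m/n)^{2n}\leq n^{2n}(8e^2)^{2m}.
\end{equation}
Here we used $n\leq m$ and $m/n\leq e^{m/n}$.

The sign vector of $R$ includes that of each $R_i$.
By Lemma~\ref{lem:determined}, the first two items therefore determine the graph
\[
        \Lambda\coloneqq\bigsqcup_{i=1}^k\Lambda(R_i)
\]
and the set $P$ of triples $(i,v,T)$ such that $(v,T)$ is a port of $R_i$.
By Lemma~\ref{lem:cells}, the graph $\Lambda$ has maximum degree at most $4$, and $|P|\leq kn+4m$.

\smallskip
\noindent\emph{Item 3: the ports in use.}
Let $\xi=uv$ be an edge of $E_i\setminus R_i$.
Since $E_i$ is noncrossing, the relative interior of $\xi$ misses all edges of $R_i$.
Since $\xi$ is not vertical, it meets each wall at most once.
So $\xi$ passes through a finite sequence of cells of $R_i$, changing cell only when it crosses a wall.
Let $T_u$ and $T_v$ be the cells of this sequence at the two ends of $\xi$.
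Associate with $\xi$ the pair
\[
        \widehat\xi\coloneqq\{(i,u,T_u),(i,v,T_v)\}\subseteq P.
\]
Let $W\subseteq P$ be the union of these pairs over all edges outside $R$.
Then $|W|\leq2m$, so the number of choices for $W$ is at most
\begin{equation}\label{eq:item3}
        \sum_{j=0}^{2m}\binom{kn+4m}{j}
        \leq\Bigl(\frac{e(kn+4m)}{2m}\Bigr)^{2m}
        \leq\Bigl(2e\Bigl(1+\frac{kn}m\Bigr)\Bigr)^{2m}.
\end{equation}

\smallskip
\noindent\emph{Item 4: the graph $Y$ on $W$ whose edges are the pairs $\widehat\xi$.}
Define $f:W\to V(\Lambda)$ by sending $(i,v,T)$ to the vertex $T$ of $\Lambda(R_i)$.
This map is determined by the first three items.

If $(i,v,T)\in W$, then $v$ is incident with an edge of $E_i$ and lies in the closure of $T$.
By Lemma~\ref{lem:sampling}(c) and Lemma~\ref{lem:cells}(b), the fibers of $f$ have size at most
\[
        \lceil16\log^2n\rceil+2\leq19\log^2n.
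\]
If $\xi\in E_i\setminus R_i$ crosses $j$ walls of $R_i$, then the cells along $\xi$ form a walk of length $j$ in $\Lambda$ between the images of the two elements of $\widehat\xi$.
So Lemma~\ref{lem:sampling}(b) gives $\str_f(Y)\leq16m$.
Apply Lemma~\ref{lem:regular} with $D=4$, $t=16m$ and $|W|\leq2m$.
The number of choices for $Y$ is at most
\begin{equation}\label{eq:item4}
        6^{19m}\,(19\log^2n)^m.
\end{equation}

\smallskip
The edges of $X$ are the elements of $R$, together with the pairs $uv$ for which some $\{(i,u,T),(i,v,T')\}$ is an edge of $Y$.
Thus the four items determine $X$.
Multiplying \eqref{eq:item1}, \eqref{eq:item2}, \eqref{eq:item3} and \eqref{eq:item4} gives the asserted bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We state the comparison for an arbitrary large family of regular graphs, so that it can be reused below.

\begin{proposition}[Obstruction graphs in a large family]\label{prop:obstruction}
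Let $C$ be the constant of Theorem~\ref{thm:count}, and fix $\Delta\geq5$ and $a>0$.
For all large $n$ with $\Delta n$ even, at most $(an/2)^{\Delta n/2}$ of the $\Delta$-regular graphs $X$ on $[n]$ satisfy
\[
        \gt(X)\leq\kappa\coloneqq\frac{\Delta\sqrt a}{5C}\cdot\frac{n^{1/2-2/\Delta}}{\log n}.
\]
\end{proposition}

\begin{proof}
Put $m=\Delta n/2$ and $k=\lfloor\kappa\rfloor$.
Since $\Delta\geq5$, the exponent $1/2-2/\Delta$ is positive.
So $\kappa\geq\Delta$ for large $n$, and then
\[
        1+\frac{kn}{m}=1+\frac{2k}{\Delta}\leq\frac{3\kappa}{\Delta}.
\]
As $n^{2n}=(n^{4/\Delta})^m$, Theorem~\ref{thm:count} gives
\[
        N(n,m,k)
        \leq\Bigl(n^{4/\Delta}\cdot\frac{9C^2\kappa^2\log^2n}{\Delta^2}\Bigr)^m
        =\Bigl(\frac{9an}{25}\Bigr)^m
        \leq\Bigl(\frac{an}2\Bigr)^m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:obstruction} with $a=1/(3\Delta)$.
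By \eqref{eq:supply}, the proportion of $\Delta$-regular graphs on $[n]$ with $\gt(X)\leq\kappa$ is at most $2^{-\Delta n/2}$ for large $n$.
This proves the theorem with $c=1/(5\sqrt3\,C)$.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{Proof of Corollaries~\ref{cor:threshold} and~\ref{cor:growth}}

We use two published facts.
Every graph of maximum degree at most four has geometric thickness at most two \cite{DEK}.
By Petersen's theorem, every regular graph of even degree is an edge-disjoint union of $2$-regular spanning subgraphs.

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Boundedness for $\Delta\leq4$ is the first fact.
For $\Delta\geq5$, Theorem~\ref{thm:main} provides $5$-regular graphs with geometric thickness at least $c\,n^{1/10}/\log n$.
A $6$-regular graph is a union of three $2$-regular graphs, each of which is planar.
So the last assertion is the case $\Delta=6$ of Theorem~\ref{thm:main}.
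\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
All $4$-regular graphs have geometric thickness at most two.
By \eqref{eq:supply}, there are at least $(n/12)^{2n}$ of them on $[n]$ for large $n$.

For the upper bound, each layer is planar, so a graph of geometric thickness at most $k$ has $m\leq3kn$ edges.
At most $n^{2n}$ graphs on $[n]$ have fewer than $n$ edges.
For each $m$ with $n\leq m\leq3kn$, Theorem~\ref{thm:count} gives
\[
        N(n,m,k)\leq n^{2n}\bigl(C(1+k)\log n\bigr)^{6kn}=n^{2n+o(n)},
\]
uniformly in $m$.
Summing over $m$ completes the proof.
\end{proof}

\subsection{Obstructions of large girth}

Short cycles play no part in the obstruction.

\begin{proposition}\label{prop:girth}
Given $\Delta\geq5$ and $0<\gamma<1$, there is $c'>0$ such that, for all large even $n$, some $\Delta$-regular graph on $[n]$ has girth at least $\gamma\log_{\Delta-1}n$ and geometric thickness at least $c'n^{1/2-2/\Delta}/\log n$.
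\end{proposition}

\begin{proof}
Let $a$ be given by Theorem~\ref{thm:LS}.
There are at least $(an)^{\Delta n/2}$ graphs of the required degree and girth.
By Proposition~\ref{prop:obstruction}, at most $(an/2)^{\Delta n/2}$ of them have geometric thickness at most $\kappa$.
\end{proof}

\subsection{Subgraphs with more than \texorpdfstring{$2n$}{2n} edges}

For even $\Delta\geq4$, the two facts above show that every $\Delta$-regular graph on $[n]$ has a subgraph with $2n$ edges which can be drawn in two layers.
In a typical such graph, even a small power of $n$ layers accommodates hardly any more edges.

\begin{proposition}\label{prop:robust}
Fix $\Delta\geq5$ and $\varepsilon>0$, and let $n\to\infty$ with $\Delta n$ even.
For a proportion tending to $1$ of the $\Delta$-regular graphs on $[n]$, every subgraph with at least $(2+\varepsilon)n$ edges has geometric thickness greater than $n^{\varepsilon/(2\Delta)}$.
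\end{proposition}

\begin{proof}
Put $m=\Delta n/2$, $m'=\lceil(2+\varepsilon)n\rceil$ and $k=\lfloor n^{\varepsilon/(2\Delta)}\rfloor$.
We may assume that $m'\leq m$.
A graph which violates the conclusion has a spanning subgraph with exactly $m'$ edges and geometric thickness at most $k$.
By Theorem~\ref{thm:count}, there are at most $n^{2n}(2Ck\log n)^{2m}$ choices for this subgraph.

Any completion of the subgraph to a $\Delta$-regular graph arises from a pairing of the $2(m-m')$ missing half-edges.
There are at most $(\Delta n)^{m-m'}$ such pairings.
Dividing by \eqref{eq:supply}, the proportion of violating graphs is at most
\[
        n^{2n-m'}\bigl(12C^2\Delta^2k^2\log^2n\bigr)^{m}
        \leq n^{-\varepsilon n/2}\bigl(12C^2\Delta^2\log^2n\bigr)^{\Delta n/2},
\]
which tends to $0$.
\end{proof}

\end{document}
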